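\documentclass[aps,prx,onecolumn,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Det}{\mathrm{Det}\,}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Wegner model in high dimension without approximations:\\ entropic stiffness and the fate of the $\mathrm{U}(1)$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-loop treatment of the one-replica Wegner model has suggested that strong disorder makes the boost field arbitrarily soft, opening the way to a third phase in which only the retarded-advanced $\mathrm{U}(1)$ symmetry orders. We replace that treatment by an exact one. The massive variables are integrated out in closed form, and at the band center the resulting action is convex. For every dimension $d\geq3$ and every number $N$ of orbitals, we prove that the boost field has bounded fluctuations and that the $\mathrm{U}(1)$ angle has no long-range order. The bounds are uniform in the strong-disorder limit and hold even on the null-orbit, where the bare boost stiffness vanishes. The stiffness responsible is entropic. For the full theory, with the determinant retained, we prove that partial symmetry breaking, defined by the response to infinitesimal sources, is equivalent to singular continuous spectrum. It does not occur deep in the parameter window for which it was predicted.
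\end{abstract}
\maketitle

\section{Introduction}

As the disorder in a solid grows, its electron states change from extended to localized \cite{Anderson}. The standard account of this transition rests on one-parameter scaling \cite{AALR} and on the nonlinear $\sigma$-model of Wegner and Efetov \cite{WegSym,Efetov}. It has room for two phases, which differ by whether a noncompact symmetry mixing the retarded and advanced sectors is broken. Since the $\sigma$-model is derived at weak disorder, whereas the transition in high dimension happens at strong disorder, one may doubt that this account is complete.

Zirnbauer \cite{Z23} gave that doubt a concrete shape. He considered the Wegner $N$-orbital model \cite{WegN} with on-site variance $w_V^2$ and hopping variance $w_T^2$, and observed that strong disorder confines the one-replica field to the vicinity of a light cone. Eliminating the massive variables at one-loop order, he obtained a large stiffness $\lambda_\sigma$ for the angle around the cone and a small stiffness $\lambda_\tau\propto Nw_T^2/w_V^2$ for the boost field along the light rays. This led him to conjecture a phase of partial symmetry breaking (PSB), in which the angle orders while the boost field roams freely. With the help of the fermionic sector, that phase was predicted to appear for $1\ll N\ll w_V^2/w_T^2$, and it was tentatively identified with singular continuous spectrum.

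Let us review what is known. Working in the self-consistent (Bethe-lattice) approximation at $N=1$, Arenz and Zirnbauer first reported such a phase \cite{AZ23}. Their recent account \cite{AZ26} finds the non-standard states only at the critical point, with a nilpotent unbroken subgroup, and leaves open a true phase in other models. On the rigorous side, Spencer and Zirnbauer \cite{SZ} proved symmetry breaking for the one-replica $\sigma$-model in $d\geq3$ at coupling $\beta\geq3/2$. They raised the problem of removing the $\sigma$-model approximation, and suggested that integrating out the massive variables might leave a convex action. A convexity argument of Brydges, recorded in \cite{DSZ}, bounds the variance of the boost field in the $\sigma$-model for all $\beta>0$, but only by a constant times $1/\beta$. As $\beta$ is of order $Nw_T^2/w_V^2$, that bound is lost in the very limit which motivates PSB.

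In the present paper we solve the problem of \cite{SZ} at the band center, with bounds that survive the limit $w_V\to\infty$. This decides the question of PSB in the one-replica theory on $\mathbb Z^d$. Because Ref.~\cite{Z23} assigns an essential role to the fermions, we then treat the full theory as well.

Some words on technique are in order. Horospherical coordinates and the Brascamp-Lieb inequality come from \cite{SZ}, and Ref.~\cite{Z23} remarks that these coordinates would permit an exact calculation. The combination of Brascamp-Lieb, chessboard and electrical-network estimates follows the strategy of Magazinov and Peled \cite{MP} for random surfaces. Our new step is to draw \emph{all} of the convexity from the fluctuation determinant of the angular variable. For the full theory we adapt the Simon-Wolff criterion \cite{SW} and its zero-one law, due to Aizenman and Warzel \cite{AW}.

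The outline is as follows. Sect.~\ref{sec:2} summarizes the results. Sect.~\ref{sec:3} defines the model and eliminates the massive variables. Sect.~\ref{sec:4} analyzes the one-replica theory, and Sect.~\ref{sec:5} the full theory. We conclude in Sect.~\ref{sec:6}.

\section{Patterns of Symmetry Breaking}\label{sec:2}

Our first message (Theorem \ref{th:1}) is that the softness of the boost field is only apparent. A perfectly aligned angle would indeed let that field fluctuate at no cost. But the angle is never perfectly aligned, and its entropy favors a smooth boost field. The resulting stiffness depends on the dimension only. It imposes the pattern of a metal, with boosts broken and $\mathrm U(1)$ intact, however strong the disorder.

Our second message (Theorem \ref{th:2}) concerns the full theory. The source that regularizes the field integral is a vector in Minkowski space, and it can be switched off along a time-like or a light-like direction. The subgroup left unbroken is then fixed by the spectral type:
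\begin{center}
\begin{tabular}{l|l|l}
spectral type & time-like source & light-like source\\ \hline
pure point (pp) & whole group & whole group\\
singular continuous (sc) & whole group & stabilizer of a light ray\\
absolutely continuous (ac) & $\mathrm U(1)$ & stabilizer of a light ray
\end{tabular}
\end{center}
We take the middle row as the definition of PSB. In it, the field can be made to collapse onto a light ray, along which it remains uniformly spread, although the metallic order parameter vanishes.

\section{Model and Exact Reduction}\label{sec:3}

\subsection{Fourier-Laplace transform with sources}

Let $h$ be a Hermitian operator on $\ell^2(\mathbb G)\otimes\mathbb C^N$, where $\mathbb G$ is $\mathbb Z^d$ or the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$. Up to Hermiticity its entries are independent centered complex Gaussians, of variance $w_V^2$ within a site and $w_T^2$ between adjacent sites. We use units in which $w_T=1$ and write $g=w_V^2$.

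It is convenient to replace the retarded and advanced fields by unitary combinations $\phi=(\phi_1,\phi_2)$ on which the symmetry group acts as $\mathrm{SL}(2,\mathbb R)$. The functional of \cite{Z23} then reads $W=\mathbb E\{\Det\mathcal A\;\e^{-(\phi,\mathcal A\phi)}\}$, with
\begin{equation}\label{eq:A}
\mathcal A=\ii(h-E)\otimes\sigma_2+\mathrm{diag}(\varepsilon_1,\varepsilon_2)
\end{equation}
and $\varepsilon_1=\varepsilon_2=\varepsilon>0$. Unequal sources will be needed in Sect.~\ref{sec:5}. The $\mathrm U(1)$ subgroup acts by rotations of $(\phi_1,\phi_2)$, the standard boost by $(\e^{\tau/2}\phi_1,\e^{-\tau/2}\phi_2)$, and the nilpotent subgroup by $\phi_2\to\phi_2+s\phi_1$.

The one-replica theory omits $\Det\mathcal A$. Let $P_x$ be the $2\times2$ matrix with entries $\bar\phi_{xa}\cdot\phi_{xb}$, and put $Q_x=P_x\sigma_2$. The disorder average gives the weight $\e^{-S}$, where \cite{Fyodorov,Z23}
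\begin{equation}\label{eq:S}
S=\sum_{\langle xy\rangle}\Tr Q_xQ_y+\sum_x\Tr\big(\tfrac12gQ_x^2+\ii EQ_x+\varepsilon P_x\big).
\end{equation}

\subsection{Elimination of the massive variables}

We parametrize
\begin{equation}
P_{11}=\e^t,\qquad P_{12}=\e^ts+\ii m,\qquad P_{22}=\e^ts^2+r^2\e^{-t},\qquad r^2=m^2+p,
\end{equation}
so that $\Det P=p\geq0$, with $p=0$ for $N=1$. The standard boost translates $t$. Split $\phi_2$ into its components parallel and perpendicular to $\phi_1$. The Lebesgue measures of $\phi_1$ and of these two components become $\e^{Nt}dt$, $ds\,dm$ and $p^{N-2}\e^{-(N-1)t}dp$, up to constants. The measure is therefore $\e^tdt\,ds\,dm\,p^{N-2}dp$, the last factor being absent for $N=1$. Matrix multiplication yields
\begin{equation}\label{eq:QQ}
\Tr Q_xQ_y=\e^{t_x+t_y}(s_x-s_y)^2+r_x^2\e^{t_y-t_x}+r_y^2\e^{t_x-t_y}+2m_xm_y,
\end{equation}
as well as $\Tr Q^2=4m^2+2p$ and $\Tr Q=-2m$. Hence
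\begin{equation}
S=(s,Ds)+(m,Mm)+\sum_x\big(A_xp_x-2\ii Em_x+\varepsilon\e^{t_x}\big),
\end{equation}
with the $t$-dependent coefficients
\begin{align}
(s,Ds)&=\sum_{\langle xy\rangle}\e^{t_x+t_y}(s_x-s_y)^2+\sum_x\varepsilon\e^{t_x}s_x^2,\\
(m,Mm)&=\sum_{\langle xy\rangle}\e^{t_x+t_y}(\e^{-t_x}m_x+\e^{-t_y}m_y)^2+\sum_x(\varepsilon\e^{-t_x}+2g)m_x^2,\\
A_x&=g+\varepsilon\e^{-t_x}+\sum_{y\sim x}\e^{t_y-t_x}.
\end{align}
The integrals over $s$, $m$ and $p$ are now elementary.

\begin{proposition}\label{pr:1}
For all $N,g,E$, the field $t$ has the positive weight $\e^{-F}$, where
\begin{align}
F&=F_0+\tfrac12\ln\Det\frac{M}{2g}+(N-1)\sum_x\ln\frac{A_x}{g}+E^2(1,M^{-1}1),\label{eq:F}\\
F_0&=\tfrac12\ln\Det D+\sum_x(\varepsilon\e^{t_x}-t_x).
\end{align}
At $E=0$, both $F_0$ and $F-F_0$ are convex functions of $t$, and $F\geq F_0$.
\end{proposition}

Only the last sentence needs proof. By the Cauchy-Binet formula, $\Det D$ and $\Det M$ are positive sums of exponentials of linear forms in $t$, and so is $A_x$. The logarithm of such a sum is convex. The inequality follows from $M\geq2g$ and $A_x\geq g$.

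Setting $m=p=0$ defines the \emph{null-orbit model}, with $F=F_0$. Its action is the light-cone action from which the PSB scenario was read off in \cite{Z23}.

\section{One-Replica Theory at Strong Disorder}\label{sec:4}

Throughout this section $E=0$, so that $\e^{-S}$ defines a probability measure $\mathbb P$ on the torus, with expectation $\langle\cdot\rangle$ and $L^2$-norm $\|\cdot\|_2$. To describe the angle, put
\begin{equation}
T=\tfrac12\Tr P,\qquad \xi=\tfrac12(P_{11}-P_{22})+\ii\,\mathrm{Re}P_{12},\qquad z=\frac{\xi}{T+r}.
\end{equation}
Then $r^2=T^2-|\xi|^2$, and $z$ is the position of the field on the Poincar\'e disk. The group $\mathrm U(1)$ rotates $z$ and fixes $T$ and $r$. We write $t_B$ and $z_B$ for the averages over a set of sites $B$.

\begin{theorem}\label{th:1}
Let $d\geq3$ and $\beta_0>0$. There are $C,\alpha>0$, depending only on $d$ and $\beta_0$, with the following property. Suppose that $Nw_T^2/w_V^2\leq\beta_0$, that $0<\varepsilon\leq1$, that $B$ is a cube of side $\ell$, and that $L\geq C\ell/\varepsilon$ is a power of two. Then
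\begin{equation}\label{eq:main}
\mathbb P(|t_x|>u)\leq C\e^{-u/C},\qquad \Var t_B\leq C\ell^{-\alpha},\qquad \langle|z_B|^2\rangle\leq C\ell^{-\alpha}.
\end{equation}
The same bounds hold for the null-orbit model.
\end{theorem}

Since $P_{22}$ has the same law as $P_{11}=\e^t$, the first bound also controls $|\ln T|$, the radial variable used in \cite{Z23}. Thus, as $L\to\infty$ and then $\varepsilon\to0$, the field escapes neither to infinity nor to the tip of the cone. No limit state is boost-invariant, because a probability law for $t$ cannot be translation-invariant. The last bound excludes $\mathrm U(1)$ long-range order. Note that $\beta_0$ is only an \emph{upper} bound, so the theorem covers all $N$ and all $w_V>0$, uniformly as $w_V\to\infty$.

Below, $C$ and $c$ denote positive constants depending only on $d$ and $\beta_0$, and $\hat\imath$ is the $i$-th lattice unit vector.

\subsection{Rough regions are rare}

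For an elementary cube $\square$ of the lattice, define its roughness $\zeta_\square\geq0$ as the largest of the numbers $|t_y-t_{y'}|$, with $yy'$ a face diagonal of $\square$, and $\ln\varepsilon-t_y$, with $y$ a corner. We compare only sites of the same sublattice, because the bulk part of $D$ is blind to a staggered shift of $t$.

\begin{lemma}\label{le:1}
With $\lambda=(8d\,2^d)^{-1}$, every set $\mathcal S$ of elementary cubes satisfies
$\big\langle\exp\big(\lambda\sum_{\square\in\mathcal S}\zeta_\square\big)\big\rangle\leq\e^{C|\mathcal S|}$.
\end{lemma}

\emph{Proof.} Add a ground vertex to $\Lambda$. Then $D$ is the Laplacian of a network with conductances $c_{xy}=\e^{t_x+t_y}$ on lattice edges and $\varepsilon\e^{t_x}$ on edges to ground. By the matrix-tree theorem, $\Det D$ is the weighted sum of its spanning trees.

Fix signs $\nu\in\{\pm1\}^d$ and a site $o$. Call $x$ a seam site if $x_i=o_i$ for some $i$. Let every seam site point to ground, and every other site point to ground or to one of its neighbors $x+\nu_i\hat\imath$. No cycle can form, so these choices give distinct spanning trees. Therefore
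\begin{equation}
\Det D\geq\prod_{\rm seam}\varepsilon\e^{t_x}\prod_{\rm other}\e^{t_x}\Big(\varepsilon+\sum_i\e^{t_{x+\nu_i\hat\imath}}\Big).
\end{equation}
Take the logarithm and average over $o$. A given site is on the seam with probability $q\leq d/L\leq\frac12$, whence
\begin{equation}\label{eq:F0low}
2F_0\geq(1-q)\sum_x\rho_x^\nu+\sum_x\big[q(\ln\varepsilon-t_x)+2\varepsilon\e^{t_x}\big],
\end{equation}
where
\begin{equation}
\rho_x^\nu=\ln\Big(\varepsilon+\sum_i\e^{t_{x+\nu_i\hat\imath}}\Big)-\frac1d\sum_it_{x+\nu_i\hat\imath}.
\end{equation}
Since $2\e^v\geq qv$ for all $v$, the square bracket is at least $2q\ln\varepsilon\geq-2d$.

Let $\mu$ be the largest of $\ln\varepsilon$ and the $t_{x+\nu_i\hat\imath}$. Then $d\rho_x^\nu\geq\sum_i(\mu-t_{x+\nu_i\hat\imath})$, a sum of non-negative terms. The pairs $(x,\nu)$ label the elementary cubes with a marked corner, and $\zeta_\square$ is thus at most $d$ times the sum of $\rho$ over the corners of $\square$. Averaging (\ref{eq:F0low}) over $\nu$ gives
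\begin{equation}\label{eq:coercive}
F\geq F_0\geq2\lambda\sum_\square\zeta_\square-d|\Lambda|.
\end{equation}

Next, Hadamard's inequality and $N/g\leq\beta_0$ give $F(0)\leq C|\Lambda|$. Convexity gives $F(t/2)\leq\frac12F(t)+\frac12F(0)$. Integrating $\e^{-F(t/2)}$ over $t$, we find $\langle\e^{[F-F(0)]/2}\rangle\leq2^{|\Lambda|}$. Together with (\ref{eq:coercive}), this proves the lemma when $\mathcal S$ consists of all cubes.

Finally, the weight $\e^{-S}$ is positive and couples only nearest neighbors. It is therefore reflection positive about planes of sites. For a non-negative function $f_\square$ of the fields on a cube, invariant under the reflections of the cube, the chessboard estimate \cite{FILS,FV} states that
$\langle\prod_{\mathcal S}f_\square\rangle\leq\langle\prod_{\rm all}f_\square\rangle^{|\mathcal S|/|\Lambda|}$.
Take $f_\square=\e^{\lambda\zeta_\square}$. \hfill$\blacksquare$

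Let $\bar\zeta_x$ be the maximum of $\zeta_\square$ over the cubes inside $x+[-2,2]^d$. Any two neighbors of a site $v\in x+[-1,1]^d$ have values of $t$ that differ by at most $2\bar\zeta_x$. Consequently, for $y\sim v$,
\begin{equation}\label{eq:ratio}
\frac{c_{vy}}{D_{vv}}\geq\frac{\e^{-2\bar\zeta_x}}{2d+1}.
\end{equation}

\subsection{Stiffness from entropy}

Write $D=\sum_ec_eb_eb_e^{\rm T}$, where $b_e=\delta_x-\delta_y$ for a lattice edge and $b_e=\delta_x$ for a ground edge. The transfer-current matrix \cite{BP},
\begin{equation}
K_{ee'}=\sqrt{c_ec_{e'}}\,(b_e,D^{-1}b_{e'}),
\end{equation}
is an orthogonal projection. Under a variation $\omega$ of $t$, the logarithm of $c_e$ changes by $\omega_e=\omega_x+\omega_y$ or $\omega_e=\omega_x$, respectively. Differentiating and using $K^2=K$, we get $\partial_\omega\ln\Det D=\sum_e\omega_eK_{ee}$ and
\begin{equation}
\partial_\omega K_{ee'}=\tfrac12\sum_{e''}K_{ee''}K_{e''e'}\big[(\omega_e-\omega_{e''})+(\omega_{e'}-\omega_{e''})\big].
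\end{equation}
Put $\mathcal E_e=\sum_{e'}K_{ee'}^2(\omega_e-\omega_{e'})^2$. The two formulas and Proposition \ref{pr:1} imply
\begin{align}
\partial_\omega^2F&\geq\partial_\omega^2F_0=\tfrac14\sum_e\mathcal E_e+\sum_x\varepsilon\e^{t_x}\omega_x^2,\label{eq:hess}\\
|\partial_\omega K_{ee'}|&\leq\tfrac12\big(\mathcal E_e^{1/2}+\mathcal E_{e'}^{1/2}\big),\label{eq:dK}
\end{align}
the second by the Cauchy-Schwarz inequality. The first term in (\ref{eq:hess}) is the entropic stiffness. It contains neither $g$ nor $N$.

To see that it does not degenerate, let $\gamma_x$ be the minimum of $|K_{ee'}|$ over perpendicular lattice edges $e=xy$ and $e'=xy'$. The number $|(b_e,D^{-1}b_{e'})|$ is the voltage between $y$ and $x$ when a unit current enters at $y'$ and leaves at $x$. It equals $1/D_{y'y'}$ times the mean number of visits to $y'$ by the random walk of the network, started at $y$ and killed at $x$. Keep only the path through the fourth corner $y''=y+y'-x$. By (\ref{eq:ratio}),
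\begin{equation}
|K_{ee'}|\geq\frac{c_{yy''}}{D_{yy}}\,\frac{c_{y''y'}}{D_{y''y''}}\,\frac{c_{xy'}}{D_{y'y'}}\sqrt{\frac{c_{xy}}{c_{xy'}}},
\qquad\text{so}\qquad\gamma_x\geq c\,\e^{-7\bar\zeta_x}.\label{eq:gamma}
\end{equation}
For these edges $\omega_e-\omega_{e'}=\omega_y-\omega_{y'}$. Joining opposite neighbors of $x$ through a perpendicular one, we arrive at
\begin{equation}\label{eq:network}
\partial_\omega^2F\geq c\sum_{x,i}\gamma_x^2(\omega_{x+\hat\imath}-\omega_{x-\hat\imath})^2+\sum_x\varepsilon\e^{t_x}\omega_x^2 .
\end{equation}
The right-hand side describes $2^d$ grounded cubic networks, one on each coset of $2\mathbb Z^d$.

\subsection{Block averages}

Tile $\Lambda$ by \emph{cells} of side $k$, a fixed power of two with $k\geq60/\lambda$.

\begin{lemma}\label{le:2}
Let $0<\delta\leq1$. Let $f$, which may depend on $t$, be supported in a fixed cube of side $\ell$. Suppose that $|f_x|\leq\ell^{-d}$, and that $f$ vanishes on every cell in which some $\gamma_y<\delta$. Then $(f,\omega)^2\leq\mathcal R\,\partial_\omega^2F$ for all $\omega$, with a random variable $\mathcal R$ satisfying $\langle\mathcal R\rangle\leq C\delta^{-2}\ell^{2-d}$.
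\end{lemma}

\emph{Proof.} Treat each coset separately. By summation by parts and Cauchy-Schwarz, it suffices to find a current in the network (\ref{eq:network}) that carries the charges $f$ to ground and has mean energy at most $C\delta^{-2}\ell^{2-d}$.

We first construct a backbone. Fix a cell $\mathcal C$ and a direction $i$. Of the $k/2$ hyperplanes $x_i={\rm const}$ that meet $\mathcal C$ and the coset, select one that minimizes the maximum of $\bar\zeta$ within $\mathcal C$ and its adjacent cells. Let $Z_{\mathcal C}$ be the largest of the $d$ minima. The selected hyperplanes meet at a site of the coset, the \emph{hub} of $\mathcal C$.

If $Z_{\mathcal C}>u$, then in some direction every candidate hyperplane contains a site with $\bar\zeta>u$. Taking every second candidate, we find $k/4$ distinct cubes near $\mathcal C$ with $\zeta_\square>u$. Lemma \ref{le:1} then gives $\mathbb P(Z_{\mathcal C}>u)\leq C\e^{-15u}$, and so $\langle\e^{14Z_{\mathcal C}}\rangle\leq C$.

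Join the hubs $v,v'$ of adjacent cells by adjusting one coordinate after the other. This path stays in the two cells and in the selected hyperplanes $x_d=v_d$ and $x_1=v_1'$. By (\ref{eq:gamma}), its resistance has mean at most $C$. Each bond lies on a bounded number of such paths. The resistance from a hub to ground is $(\varepsilon\e^{t_v})^{-1}\leq\varepsilon^{-2}\e^{Z_{\mathcal C}}$.

Now route the charge in three steps.
\begin{enumerate}
\item Move each $f_x$ to the hub of its cell, staying inside the cell. This costs energy at most $C\delta^{-2}\ell^{-d}$.
\item Spread the charge evenly over all hubs, using the harmonic current of the torus of cells. The gradient of its Green's function is bounded by $C(1+|x|)^{1-d}$. At distance $R$ from the cube, the current therefore obeys the non-random bound $C(\ell+R)^{1-d}$. For $d\geq3$ the mean energy is at most $C\ell^{2-d}$.
\item Send the charge to ground. The mean energy is at most $C\varepsilon^{-2}L^{-d}\leq C\ell^{2-d}$.
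\end{enumerate}
The sum of the three currents has at most three times their total energy. \hfill$\blacksquare$

\begin{lemma}\label{le:3}
Let $\varphi:\mathbb R\to[-1,1]$ be $1$-Lipschitz, and let $B$ be any subset of a cube of side $\ell$. Then $X=\ell^{-d}\sum_{x\in B}\varphi(t_x)$ satisfies $\Var X\leq C\ell^{-\alpha_0}$, with $\alpha_0=\lambda/28$.
\end{lemma}

\emph{Proof.} Let $\gamma_x^*$ be the minimum of $\gamma$ over the cell of $x$, and define
\begin{equation}
\chi_x=\min\{1,(\gamma_x^*/\delta-1)_+\},\qquad\Phi=\ell^{-d}\sum_{x\in B}\varphi(t_x)\chi_x .
\end{equation}
The Brascamp-Lieb inequality \cite{BL} for the strictly convex function $F$ states that
\begin{equation}
\Var\Phi\leq\Big\langle\sup_\omega\frac{(\partial_\omega\Phi)^2}{\partial_\omega^2F}\Big\rangle .
\end{equation}
The part of $\partial_\omega\Phi$ in which the derivative acts on $\varphi$ has the form $(f,\omega)$ of Lemma \ref{le:2}. In the other part it acts on the cutoff. Since the cutoff is built from $K$, Eq.~(\ref{eq:dK}) bounds that part by $C\delta^{-1}\ell^{-d}\sum\mathcal E_e^{1/2}$, the sum running over at most $C\ell^d$ edges. By (\ref{eq:hess}), this is at most $C\delta^{-1}\ell^{-d/2}(\partial_\omega^2F)^{1/2}$. Altogether,
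\begin{equation}\label{eq:goldstone}
\Var\Phi\leq C\delta^{-2}\ell^{2-d}.
\end{equation}
On the other hand, (\ref{eq:gamma}) and Lemma \ref{le:1} give
$\|X-\Phi\|_2^2\leq\max_x\mathbb P(\gamma_x^*<2\delta)\leq C\delta^{\lambda/7}$.
Choose $\delta=\ell^{-1/4}$. \hfill$\blacksquare$

For fixed $\delta$, Eq.~(\ref{eq:goldstone}) is the bound obeyed by a massless free field whose stiffness does not depend on the disorder.

\subsection{Proof of Theorem \ref{th:1}}

\emph{Fluctuations of $t$.} By translation invariance, $a=\langle t_x\rangle$ and $\Delta^2=\Var t_x$ do not depend on $x$. By Pr\'ekopa's theorem, $U=(t_0-a)/\Delta$ has a log-concave density. Such a standardized variable has density at most $1$, takes each sign with probability at least $1/\e$, and obeys $\mathbb P(|U|>u)\leq\e^{1-u}$ \cite{LV}. Let $[u]$ denote $u$ clipped to $[-1,1]$. Both $U\geq0.1$ and $U\leq-0.1$ have probability above $1/4$, so $[U]$ has standard deviation at least $1/20$.

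Suppose $\Delta\geq1$. Apply Lemma \ref{le:3} to $\varphi(t)=[(t-a)/\Delta]$ and to the sites of $2\mathbb Z^d$ in a cube of even side $\ell_0$ at the origin. For these sites Lemma \ref{le:1} gives $\|t_x-t_0\|_2\leq C\ell_0$. Hence
\begin{equation}
\tfrac1{20}\leq C\ell_0^{-\alpha_0/2}+C\ell_0/\Delta .
\end{equation}
A large fixed $\ell_0$ shows that $\Delta\leq C$, and thus $\mathbb P(|t_x-a|>u)\leq C\e^{-u/C}$.

Now apply Lemma \ref{le:3} to $\varphi(t)=[(t-a)/w]$ with $w=\ell^{\alpha_0/4}$. The clipping error is $\|t_x-a-w\varphi(t_x)\|_2\leq C\e^{-w/C}$. This yields $\Var t_B\leq C\ell^{-\alpha}$ with $\alpha=\alpha_0/2$.

\emph{Absence of $\mathrm U(1)$ order.} From $\e^t=T+\mathrm{Re}\,\xi$ we get $\e^t=\frac12(T+r)|1+z|^2$. Under a global rotation $z\to\e^{\ii\theta}z$, the block average therefore becomes
\begin{equation}
t_B(\theta)={\rm const}-2\,\mathrm{Re}\sum_{j\geq1}\frac{(-1)^j}{j}\,\e^{\ii j\theta}(z^j)_B .
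\end{equation}
The measure is rotation-invariant, so $\Var t_B$ is at least the mean of the variance over $\theta$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_{j\geq1}\frac2{j^2}\big\langle|(z^j)_B|^2\big\rangle\leq\Var t_B .
\end{equation}
This proves the last bound in (\ref{eq:main}), and excludes order in all higher harmonics too.

\emph{The mean is bounded above.} The definition of $z$ gives
\begin{equation}
\Tr Q_xQ_y=2m_xm_y+2r_xr_y+(T_x+r_x)(T_y+r_y)|z_x-z_y|^2 .
\end{equation}
Compare this with (\ref{eq:QQ}) and use $T\geq\e^t/2$:
\begin{equation}
|z_x-z_y|^2\leq4\big[(s_x-s_y)^2+r_x^2\e^{-2t_x}+r_y^2\e^{-2t_y}\big],\qquad 1-|z_x|^2\leq4r_x\e^{-t_x}.
\end{equation}
Given $t$, the fields $s$ and $m$ are Gaussian with covariances $(2D)^{-1}$ and $(2M)^{-1}$, and $p_x$ has mean $(N-1)/A_x$. So $(s_x-s_y)^2$ has conditional mean at most $\frac12\e^{-t_x-t_y}$ for $x\sim y$, and $r_x^2$ has conditional mean at most $N/g\leq\beta_0$.

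If $a\geq1$, then $\mathbb P(t_x<a/2)\leq C/a^2$. It follows that $\|z_x-z_y\|_2\leq C/a$ for neighbors, and that $\|z_x\|_2\geq1-C/a$. Thus $\|z_B\|_2\geq1-C\ell/a$. For a large fixed $\ell$, this contradicts (\ref{eq:parseval}) unless $a\leq C$.

\emph{The mean is bounded below.} At the origin, $P_{22}\geq\e^{t_0}s_0^2$. Given $t$, the variable $\e^{t_0/2}s_0$ is Gaussian with variance at least
\begin{equation}
\frac{\e^{t_0}}{2D_{00}}\geq\frac{1}{2\big(1+\sum_{y\sim0}\e^{t_y}\big)} .
\end{equation}
If $a$ were large and negative, we would therefore have $P_{22}\geq c$ with probability at least $1/2$. But $P_{22}$ has the law of $\e^{t_0}$, which would be small with high probability. Hence $a\geq-C$.

This establishes (\ref{eq:main}). Every step applies to the null-orbit model, with $F=F_0$ and $r=0$. \hfill$\blacksquare$

\section{Full Theory: Sources and Spectral Types}\label{sec:5}

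We now restore the determinant and work on $\mathbb Z^d$, for any $d,N\geq1$ and $w_V>0$. The operator $h$ is almost surely essentially self-adjoint, by Carleman's criterion, since its entries grow at most logarithmically.

Let $\Pi_x$ project onto the site $x$, and put $\mathcal G=\Pi_0\mathcal A^{-1}\Pi_0$. Integrating out the other sites against their share of the determinant leaves the order-parameter function, as used for $N=1$ in \cite{AZ23,AZ26}:
\begin{equation}
Y(\phi)=\mathbb E\,\e^{-(\phi,\mathcal G^{-1}\phi)},\qquad\phi\in\mathbb C^N\otimes\mathbb C^2 .
\end{equation}
Set $\eta=\sqrt{\varepsilon_1\varepsilon_2}$ and $\kappa=\varepsilon_1/\eta$. Let $\hat G=(h-E-\ii\eta)^{-1}$ and $G=\Pi_0\hat G\Pi_0$, and write $G^{-1}=R-\ii\Gamma$ with $R,\Gamma$ Hermitian. A boost turns both sources in (\ref{eq:A}) into $\eta$, after which $\mathcal A$ splits into retarded and advanced blocks. Undoing the boost gives the exact formula
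\begin{equation}\label{eq:Y}
Y(\phi)=\mathbb E\exp\big[-\kappa(\phi_1,\Gamma\phi_1)-\kappa^{-1}(\phi_2,\Gamma\phi_2)-\ii(\phi,R\otimes\sigma_2\,\phi)\big].
\end{equation}
Two coefficients appear here, one transverse to the light ray $\phi_1=0$ and one along it. Their ratio is set by the source, not by the Hamiltonian.

For almost every $E$, the matrices $G$, $R$ and $\Gamma$ almost surely have finite limits as $\eta\to0$, being boundary values of Herglotz functions. Let $Y_0$ be (\ref{eq:Y}) with the limiting $R$ and with $\Gamma=0$. It is invariant under all of $\mathrm{SL}(2,\mathbb R)$. Let $Y_{\rm ray}$ equal $1$ for $\phi_1=0$ and $0$ otherwise. It is invariant under the standard boost and the nilpotent subgroup, but breaks $\mathrm U(1)$.

\begin{theorem}\label{th:2}
There is a non-random partition of the real line, up to a null set, into $I_{\rm pp}$, $I_{\rm sc}$ and $I_{\rm ac}$, with the following properties.
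\begin{enumerate}
\item Almost surely, the three sets carry the pure point, singular continuous and absolutely continuous parts of the spectral measures of $h$. Each set of positive Lebesgue measure has positive mean spectral weight.
\item In the time-like limit $\varepsilon_1=\varepsilon_2\to0$, the function $Y$ tends to $Y_0$ for $E\in I_{\rm pp}\cup I_{\rm sc}$. For $E\in I_{\rm ac}$ it tends to a function whose stabilizer is exactly $\mathrm U(1)$.
\item In the light-like limit, $\varepsilon_2\to0$ followed by $\varepsilon_1\to0$, it tends to $Y_0$ for $E\in I_{\rm pp}$, and to $Y_{\rm ray}$ for $E\in I_{\rm sc}\cup I_{\rm ac}$.
\end{enumerate}
\end{theorem}

\emph{Proof.} Let $\hat G^x$ be the resolvent with the site $x$ deleted, and let $\mathcal B$ be the $2dN\times N$ hopping matrix from $x$ to its neighbors. The Schur complement formula gives, for $y\neq x$,
\begin{equation}\label{eq:schur}
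\hat G\Pi_x=(\Pi_x-\hat G^x\mathcal B)\,\Pi_x\hat G\Pi_x,\qquad
\hat G\Pi_y=\hat G^x\Pi_y+(\Pi_x-\hat G^x\mathcal B)\,\Pi_x\hat G\Pi_y ,
\end{equation}
and $\Gamma=\eta+\eta(\hat G^0\mathcal B)^\dagger\hat G^0\mathcal B$ for $x=0$. We discard the null set of energies at which some matrix element of $\hat G$ or $\hat G^x$ fails to have a finite limit almost surely.

Call an $\eta$-dependent vector \emph{small} in the first sense if its norm stays bounded, and in the second sense if its norm is $o(\eta^{-1/2})$. For either sense, let $\Omega_x$ be the event that the columns of $\hat G\Pi_x$ are small. By (\ref{eq:schur}), this is the event that the columns of $\hat G^x\mathcal B$ are small. Thus $\Omega_0$ says that $\Gamma/\eta$ is bounded, or that $\Gamma\to0$, respectively.

The $v\in\mathbb C^{2dN}$ for which $\hat G^xv$ is small form a subspace independent of $\mathcal B$. A Gaussian vector almost surely avoids any proper subspace. Hence, almost surely, $\Omega_x$ holds if and only if that subspace is everything. The second formula in (\ref{eq:schur}) then shows that $\Omega_x$ implies $\Omega_y$ for $y\sim x$. So $\Omega_0$ is translation-invariant, and by ergodicity it has probability $0$ or $1$. If the probability is $0$, the same argument shows that $\hat G^0\mathcal B\phi_1$ is almost surely not small, for each fixed $\phi_1\neq0$.

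Let $I_{\rm pp}$ be the set of energies at which $\Omega_0$ has probability one in the first sense. Let $I_{\rm ac}$ be the set at which it has probability zero in the second sense, and let $I_{\rm sc}$ be the rest.

For part 2, put $\kappa=1$ in (\ref{eq:Y}) and use dominated convergence. On $I_{\rm ac}$ the limit is $\mathrm U(1)$-invariant, and $Y(\phi_1,0)$ decreases strictly with $|\phi_1|$. So no standard boost stabilizes it. Every element outside $\mathrm U(1)$ is such a boost multiplied by rotations on both sides, which proves the claim.

For part 3, note that $\kappa^{-1}\Gamma=\eta\Gamma/\varepsilon_1\to0$, while $\kappa\Gamma=\varepsilon_1\Gamma/\eta$. By the spectral theorem, $\Gamma/\eta$ increases as $\eta$ decreases. On $I_{\rm pp}$ its limit is finite, and $\varepsilon_1\to0$ removes it. Elsewhere $(\phi_1,\Gamma\phi_1)/\eta\to\infty$ almost surely for $\phi_1\neq0$, which gives $Y_{\rm ray}$.

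For part 1, take a basis vector $\psi$ at the origin, with spectral measure $\mu$ and diagonal entry $V=(\psi,h\psi)$. Write $(\psi,\hat G\psi)=(V-E-\ii\eta-\Sigma)^{-1}$, where $\Sigma$ does not depend on $V$. Then
\begin{equation}
1+\mathrm{Im}\,\Sigma/\eta=\|\hat G\psi\|^2/|(\psi,\hat G\psi)|^2,
\end{equation}
and the denominator has a finite nonzero limit for almost every $E$. The vectors $v\in\mathbb C^N$ with $\hat Gv$ small form a subspace whose law is $\mathrm U(N)$-invariant. So $\hat G\psi$ is almost surely small if $\Omega_0$ has probability one, and almost surely not small otherwise.

We now invoke the theory of rank-one perturbations \cite{SW}. The pure point part of $\mu$ is carried by the energies at which $\mathrm{Im}\,\Sigma/\eta$ is bounded. The absolutely continuous part is carried by those at which $\mathrm{Im}\,\Sigma$ has a positive limit, and the singular continuous part by the remainder. By Fubini's theorem, these sets almost surely agree with $I_{\rm pp}$, $I_{\rm ac}$ and $I_{\rm sc}$ up to Lebesgue null sets that do not depend on $V$. The averaging identity $\int\mu\,dV=dE$ \cite{SW} shows that such null sets almost surely carry no weight. It also shows that $\mathbb E\mu$ is equivalent to Lebesgue measure, as $V$ has a positive density. Translation invariance extends this to all sites. \hfill$\blacksquare$

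We draw three consequences.

\emph{(a) The predicted window is an insulator.} Peled, Schenker, Shamis and Sodin \cite{PSSS} proved the following. There is an absolute constant $C_0$ such that, if
\begin{equation}\label{eq:window}
w_V\geq C_0\,d\ln(d+2)\sqrt N\,w_T ,
\end{equation}
then for some $0<s<1$ the moments $\mathbb E\|\Pi_x(h_{\Lambda'}-E)^{-1}\Pi_y\|^s$ decay exponentially in $|x-y|$, uniformly in real $E$ and finite $\Lambda'\subset\mathbb Z^d$.

Apply this with the origin deleted. Giving $E$ an imaginary part only decreases the norm of $(h_{\Lambda'}-E)^{-1}\Pi_y$. Strong resolvent convergence and Fatou's lemma thus give $\mathbb E\sup_\eta\|\hat G^0\Pi_y\|^s<\infty$. Hence $\Gamma/\eta$ is bounded and $R$ converges, and both limits of $Y$ equal $Y_0$ at \emph{every} energy, including $E=0$. At fixed $d$, the regime $w_V\gg\sqrt Nw_T$ of \cite{Z23} therefore shows no symmetry breaking under either source.

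\emph{(b) Outside the metal, a nilpotent symmetry always survives.} Let $E\notin I_{\rm ac}$, and send the sources to zero in any manner with $\varepsilon_1\geq\varepsilon_2$. Then $\kappa^{-1}\Gamma\to0$. The remaining terms in (\ref{eq:Y}) are invariant under $\phi_2\to\phi_2+s\phi_1$, and so is every pointwise limit of $Y$. Uniform positive sources thus cannot produce the boost-only pattern of \cite{AZ23} at these energies. The surviving subgroup is the one found at criticality, by approximate means, in \cite{AZ26}.

\emph{(c) Time-like sources need not be uniform.} Replace the source in (\ref{eq:A}) by any operator $\mathcal M$ with $\mathrm{Re}\,\mathcal M\geq\varepsilon$ and $\|\mathcal M\|\leq n\varepsilon$, for a fixed $n$. It may be random, depend on $h$, and break $\mathrm U(1)$. Call the result $\mathcal A'$, let $\mathcal A$ have the uniform source $\varepsilon$, and put $\mathcal V=\mathcal M-\varepsilon$. Then
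\begin{equation}
\mathcal A'^{-1}-\mathcal A^{-1}=-\mathcal A^{-1}(\mathcal V-\mathcal V\mathcal A'^{-1}\mathcal V)\mathcal A^{-1}.
\end{equation}
We have $\|\mathcal A'^{-1}\|\leq1/\varepsilon$ and $\varepsilon\|\mathcal A^{-1}\Pi_0\|^2=\varepsilon\|\Pi_0\mathcal A^{-1}\|^2=\|\mathrm{Im}\,G\|$. Therefore
\begin{equation}
\|\mathcal G'-\mathcal G\|\leq(n+1)(n+2)\,\|\mathrm{Im}\,G\| .
\end{equation}
For $E\notin I_{\rm ac}$ this tends to zero, and the limit state is again $Y_0$. Breaking $\mathrm U(1)$ with such a source requires absolutely continuous spectrum.

\section{Conclusions}\label{sec:6}

We have replaced the one-loop, strong-disorder reduction of the one-replica Wegner model by the exact action (\ref{eq:F}), and determined its symmetry-breaking pattern at the band center for all $d\geq3$, all $N$ and all disorder strengths. The bare boost stiffness vanishes with increasing disorder, but the entropic stiffness (\ref{eq:hess}) does not. Boosts are broken and the angle is disordered, even on the null-orbit. This is the opposite of the PSB pattern.

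In the full theory, the proposed identification of PSB with singular continuous spectrum holds at almost every energy, once PSB is defined by the response to sources. Deep in the window for which the third phase was predicted, neither occurs.

Several questions remain open. Theorem \ref{th:1} is restricted to $E=0$, where we have convexity and reflection positivity, and its exponent $\alpha$ is surely not optimal. It does not transfer to the full theory, which has an insulating phase. Theorem \ref{th:2} says nothing about isolated critical energies. Nor does it decide whether $I_{\rm sc}$ can have positive measure on $\mathbb Z^d$ at disorder weaker than (\ref{eq:window}). It shows that the existence of a PSB phase is exactly that spectral question.

\end{document}
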